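\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\Sk}{\mathcal{S}_k}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rep}{\mathbf{1}\oplus\chi_l^{k-1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}

\newtheorem{thme}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\begin{document}

\title[Prime levels of reducible Galois representations]{On the prime levels of reducible\\ mod~$l$ Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
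Billerey and Menares determined the primes that occur as levels of
weight-$k$ newforms with mod~$l$ Galois representation $\rep$. We give a
simpler proof of their theorem. It uses neither local--global compatibility,
nor Diamond's level-raising theorem, nor the congruence subgroup property
behind it. The proof also determines the possible Atkin--Lehner signs.
\end{abstract}

\maketitle

\section*{Introduction}

Let $l$ be a prime, let $\chi_l$ be the mod~$l$ cyclotomic character, and fix
a place $\lambda$ of $\overline{\Q}$ above~$l$. Consider a newform
$f=\sum a_n(f)q^n$ of weight~$k$, level~$N$ and trivial Nebentypus. One says
that $\rep$ \emph{arises from} $f$ if it is isomorphic to the semisimple
mod~$l$ Galois representation $\rho_f$ of~$f$. This amounts to the congruences
\begin{equation}\label{eq:cong}
a_p(f)\equiv 1+p^{k-1}\pmod\lambda\qquad\text{for all primes }p\nmid Nl,
\end{equation}
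and we shall use it only in this form.

The prime levels at which this happens in weight~$2$ were found by Mazur
\cite[II, Prop.~5.12]{Maz77}. In higher weight the answer is the following
theorem of Billerey and Menares \cite[Thm.~1]{BM16}.

\begin{thme}\label{main}
Suppose that $k\ge4$ is even, that $l>k+1$ and that $N$ is prime. In order
that $\rep$ arise from a newform of weight~$k$, level~$N$ and trivial
Nebentypus, it is necessary and sufficient that
\begin{enumerate}
\item $N^k\equiv1\pmod l$, or
\item $N^{k-2}\equiv1\pmod l$ and $l$ divide the numerator of $B_k/k$,
\end{enumerate}
where $B_k$ is the $k$-th Bernoulli number.
\end{thme}

In \cite{BM16}, necessity is derived from Langlands' description of $\rho_f$
on a decomposition group at~$N$. For sufficiency, an Eisenstein series of
level~$N$ which is cuspidal modulo~$l$ is lifted to a cuspidal eigenform (see
also \cite{DF14}); if that form is old, Diamond's level-raising theorem
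\cite{Di91} is applied to it. Diamond's theorem rests on Ihara's lemma, and
through it on the solution of the congruence subgroup problem for
$\SL_2(\Z[1/N])$ by Mennicke \cite{Me67} and Serre \cite{Se70}. Kumar, Kumari,
Moree and Singh \cite{KKMS} follow the same route. Gaba and Popa \cite{GP18}
work instead with period polynomials of Eisenstein series, and obtain Ihara's
lemma by Diamond's argument. For related results, see Deo \cite{Deo}, who uses
deformation theory, and Lang, Pollack and Wake \cite{LPW}, who use modular
representation theory when $N\equiv\pm1\pmod l$.

Our purpose is to prove Theorem~\ref{main} without the theorems of Langlands,
Diamond and Mennicke--Serre. The argument is shortest when one keeps track of
the \emph{sign} of a newform, that is, its Atkin--Lehner eigenvalue.

\begin{thme}\label{signed}
Let $k,l,N$ be as in Theorem~\ref{main}, with $N\ne l$, and let $\eps=\pm1$.
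Then $\rep$ arises from a newform of sign~$\eps$ in $\Sk(\Gamma_0(N))$ if and
only if
\begin{equation}\label{eq:cond}
(1+\eps N^{k/2})(1+\eps N^{k/2-1})\equiv
(1+\eps N^{k/2})\frac{B_k}{k}\equiv0\pmod l.
\end{equation}
\end{thme}

Condition \eqref{eq:cond} is due to Gaba and Popa. Its sufficiency is proved
in \cite[Thm.~1]{GP18} under an additional hypothesis on Bernoulli numbers,
and in \cite[Thm.~1.2]{KKMS} when $N\not\equiv-1\pmod l$. We need neither
restriction.

For necessity, we show that the newform is congruent to an Eisenstein series
and read off \eqref{eq:cond} from two Fourier coefficients. For sufficiency,
we move a mod~$l$ Eisenstein cohomology class from level~$1$ to level~$N$,
where \eqref{eq:cond} makes it parabolic and orthogonal to the old classes.
This is the strategy of \cite{GP18}, which goes back to Ribet \cite{Ri84} and
Diamond, but we compute no periods. The difficulty lies in Ihara's lemma, which
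we prove in a page in Section~\ref{s:ihara}. The point is that for $k\ge4$ the
coefficient module is irreducible and non-trivial. Because of this, the
congruence subgroup property can be replaced by one matrix identity, borrowed
from the elementary part of Serre's paper \cite[\S2]{Se70}, and Dirichlet's
theorem on primes in arithmetic progressions.

The general facts that we quote for Theorem~\ref{signed} are listed in
Section~\ref{s:prelim}; they also underlie the original proof, directly or
through \cite{Di91}. Both theorems are proved in Section~\ref{s:levels}. The
levels studied in \cite{BM16} are prime to~$l$, but we include the case $N=l$
for completeness.

\section{Preliminaries on modular forms and cohomology}\label{s:prelim}

This section fixes notation and states the classical results used later.
Throughout, $k\ge4$ is even and $l>k+1$, so that $0<k<l-1$. The level $N$ is
prime, and $N\neq l$ until Section~\ref{ss:level_l}. We put
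\[
\Gamma=\SL_2(\Z),\quad S=\sm0{-1}10,\quad T=\sm1101,\quad
\delta=\sm N001,\quad \omega=S\delta.
\]
Choose a number field containing $\zeta=e^{2\pi i/N}$ and the coefficients of
all newforms in $\Sk(\Gamma)$ and $\Sk(\Gamma_0(N))$. Let $\OO$ be its
valuation ring at~$\lambda$ and $\F$ the residue field. Congruences between
$q$-expansions are taken coefficientwise modulo~$\lambda$.

The Deligne--Serre lemma \cite[Lem.~6.11]{DS74} says that if commuting
endomorphisms of a free $\OO$-module $L$ of finite rank have a common
eigenvector in $L\otimes\F$, then its eigenvalues lift to those of a common
eigenvector in characteristic zero.

\subsection{Modular forms}
The Atkin--Lehner involution of $\Mk(\Gamma_0(N))$ is given by
$(Wg)(z)=N^{k/2}(g|_kS)(Nz)$. By \cite{AL70}, the space $\Sk(\Gamma_0(N))$ is
the direct sum of $\Sk(\Gamma)+W\Sk(\Gamma)$ and of the span of the newforms,
and every newform $f$ satisfies
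\begin{equation}\label{eq:AL}
Wf=\eps f,\qquad a_N(f)=-\eps N^{k/2-1}
\end{equation}
for some sign~$\eps$. By the von Staudt--Clausen theorem, the Eisenstein series
\[
E_k=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n
\]
has $l$-integral coefficients. We need two facts about a form
$g=\sum a_nq^{n/N}$ in $\Mk(\Gamma(N))$ with coefficients in~$\OO$.
\begin{itemize}
\item[(A)] For $\gamma\in\Gamma$, the form $g|_k\gamma$ has coefficients
in~$\OO$ (the $q$-expansion principle, \cite[VII.3]{DR73}). Consequently
$\Gamma$ preserves congruences between such forms.
\item[(B)] If $a_n\equiv0$ for all $n$ prime to~$l$, then $g\equiv0$
(injectivity of $q\frac{d}{dq}$ in weights $0<k<l-1$, \cite[Cor.~3]{Ka77}).
\end{itemize}

\subsection{Cohomology}
For $R=\OO,\F$ or $\C$, let $V(R)$ be the module of homogeneous polynomials of
degree $k-2$ in $R[X,Y]$, on which $\GL_2(R)$ acts by
$(\alpha P)(X,Y)=P((X,Y)\alpha)$. Since $k-2<l$, the space $V=V(\F)$ is an
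irreducible representation of~$\Gamma$, and $(T-1)V(R)$ is the kernel of
$P\mapsto P(0,1)$.

Let $\Gamma'$ be $\Gamma$ or $\Gamma_0(N)$. If $x\in H^1(\Gamma',V(R))$ is the
class of a cocycle~$u$, we put
\[
\partial x=u(T)(0,1)\in R.
\]
Thus $\partial x=0$ exactly when $x$ restricts to zero on $\langle T\rangle$.
The involution $W$ of $H^1(\Gamma_0(N),V(R))$ sends the class of $u$ to that of
\begin{equation}\label{eq:W}
u^\omega\colon\gamma\longmapsto
N^{k/2-1}\omega^{-1}u(\omega\gamma\omega^{-1}).
\end{equation}
As $\omega$ exchanges the two cusps of $\Gamma_0(N)$, the parabolic subspace
$H^1_P$ is defined by $\partial x=0$ in level~$1$, and by
$\partial x=\partial Wx=0$ in level~$N$. For $x$ of level~$1$, restriction and
corestriction satisfy
\begin{equation}\label{eq:formulas}
\begin{gathered}
\cores\res x=(N+1)x,\qquad \cores W\res x=N^{1-k/2}T_Nx,\\
\partial\, W\res x=N^{k/2}\partial x.
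\end{gathered}
\end{equation}
The first formula holds because $[\Gamma:\Gamma_0(N)]=N+1$, and the second is
the definition of the Hecke operator~$T_N$. For the third, note that $S$ acts
trivially on the cohomology of~$\Gamma$, so that $\omega$ may be replaced by
$\delta$ in~\eqref{eq:W}; then use $\delta T\delta^{-1}=T^N$ and
$u(T^N)(0,1)=N\partial x$.

We shall use the following standard facts.
\begin{itemize}
\item[(C)] (Eichler--Shimura, \cite[Ch.~6]{Hi93}.) There are isomorphisms
$H^1_P(\Gamma',V(\C))\simeq\Sk(\Gamma')^2$ compatible with the Hecke
operators, $W$ and restriction. The quotient $H^1/H^1_P$ in level~$1$ is a line
with the Hecke eigenvalues of~$E_k$.
\item[(D)] (Reduction, \cite[Prop.~2.6]{Wi07}.) The $\OO$-modules
$H^1(\Gamma',V(\OO))$ and $H^1_P(\Gamma',V(\OO))$ are free of finite rank, with
reductions $H^1(\Gamma',V)$ and $H^1_P(\Gamma',V)$.
\item[(E)] (Poincar\'e duality, see \cite[\S3]{Hi81}.) The cup product gives a
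perfect pairing $\langle\ ,\ \rangle$ on $H^1_P(\Gamma',V)$. The operators $W$
and $T_p$ for $p\nmid Nl$ are self-adjoint, and $\res$ is adjoint to $\cores$.
\item[(F)] (\cite[II.1.4]{Se80}.) The group $G=\SL_2(\Z[1/N])$ is the amalgam
of $\Gamma$ and $\omega^{-1}\Gamma\omega$ along their intersection
$\Gamma_0(N)$.
\end{itemize}
Torsion in $\Gamma'$ is harmless in (D) and (E). Indeed, the normal subgroup
$\Gamma'\cap\Gamma(3)$ is torsion-free and its index divides~$24$, hence is
prime to~$l$; the statements for $\Gamma'$ follow by taking invariants.

\section{An elementary proof of Ihara's lemma}\label{s:ihara}

From now on we fix $\eps=\pm1$ and write
\[
\iota x=\res x+\eps W\res x
\]
for a class $x$ of level~$1$. The following form of Ihara's lemma is known
(compare \cite[Lem.~3.2]{Di91} and \cite[\S4]{GP18}); our concern is its proof.

\begin{prop}\label{prop:ihara}
The map $\iota\colon H^1(\Gamma,V)\to H^1(\Gamma_0(N),V)$ is injective.
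\end{prop}

We shall twice use the identity
\begin{equation}\label{eq:matrix}
\begin{pmatrix}a&b'\\c'&d'\end{pmatrix}=
\begin{pmatrix}1&0\\(c'-c)/a&1\end{pmatrix}
\begin{pmatrix}a&b\\c&d\end{pmatrix}
\begin{pmatrix}1&(b'-b)/a\\0&1\end{pmatrix},
\end{equation}
which relates any two matrices of determinant~$1$ with the same invertible
upper left entry. Step~1 below adapts Serre's use of it, and Step~2 is the
classical argument of Fricke and Wohlfahrt \cite{Wo64}.

\begin{proof}
Let $u$ be a cocycle whose class $x$ satisfies $\iota x=0$. After adding a
coboundary, the cocycle $-\eps u^\omega$ on $\omega^{-1}\Gamma\omega$ agrees
with $u$ on $\Gamma_0(N)$. Viewing cocycles as homomorphisms to $V\rtimes G$,
we see from (F) that $u$ extends to a cocycle $u\colon G\to V$.

Let $G(n)$ denote the kernel of reduction modulo $n\Z[1/N]$ in~$G$. Since
$G(l)$ acts trivially on~$V$, the restriction of $u$ to $G(l)$ is a
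homomorphism, and
\begin{equation}\label{eq:equiv}
u(\alpha\gamma\alpha^{-1})=\alpha\,u(\gamma)
\qquad(\alpha\in G,\ \gamma\in G(l)).
\end{equation}
This homomorphism kills every unipotent $\gamma\in G(l)$. Indeed,
$\gamma=\nu^l$ with $\nu=1+(\gamma-1)/l\in G$ unipotent, and as $\dim V<l$ we
get
\[
u(\gamma)=(1+\nu+\dots+\nu^{l-1})\,u(\nu)=(\nu-1)^{l-1}u(\nu)=0.
\]

\emph{Step 1: $u$ vanishes on a congruence subgroup.} Put
\[
t=\begin{pmatrix}N&0\\0&N^{-1}\end{pmatrix},\quad
\beta=\begin{pmatrix}1&\frac{N}{1-N^2}\\0&1\end{pmatrix},\quad
s=\beta t\beta^{-1}=\begin{pmatrix}N&1\\0&N^{-1}\end{pmatrix}.
\]
The element $s\in G$ acts non-trivially on~$V$, since it moves $Y^{k-2}$. Let
$m$ be its order on~$V$, and let $n=2ml(N^2-1)^2$. Then
\[
\beta G(n)\beta^{-1}\subset G(l),\qquad
\beta\Gamma(n)\beta^{-1}\supset\Gamma(n^2).
\]
Hence $h(\gamma)=u(\beta\gamma\beta^{-1})$ is a homomorphism on $G(n)$ which
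kills unipotent elements and satisfies $h(t\gamma t^{-1})=s\,h(\gamma)$.

We claim that $s$ fixes $h(\gamma)$ for every $\gamma=\sm abcd\in\Gamma(n)$.
If $b=0$, then $\gamma$ is unipotent and $h(\gamma)=0$. Otherwise, multiplying
$\gamma$ on the right by a power of $\sm10n1$ changes $a$ by an arbitrary
multiple of $nb$ and leaves $h(\gamma)$ unchanged. As $\gcd(a,nb)=1$,
Dirichlet's theorem lets us assume that $a=-p$ for a prime $p\ne N$. Then
$p\equiv-1\pmod{2m}$, so the integer $j=(p-1)/2$ is congruent to $-1$
modulo~$m$. Now
\[
t^j\gamma t^{-j}=\begin{pmatrix}a&N^{p-1}b\\N^{1-p}c&d\end{pmatrix},
\]
and $a$ divides $N^{p-1}-1$ by Fermat's little theorem. By \eqref{eq:matrix},
this matrix differs from $\gamma$ by two unipotent factors in~$G(n)$. Thus
$h(\gamma)=s^jh(\gamma)=s^{-1}h(\gamma)$, as claimed.

The span of $u(\Gamma(n^2))$ is therefore fixed pointwise by~$s$, so it is a
proper subspace of~$V$. It is $\Gamma$-stable by \eqref{eq:equiv}. Since $V$
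is irreducible, it is zero.

\emph{Step 2: $u$ vanishes on $\Gamma(l)$.} Let $\gamma=\sm abcd\in\Gamma(l)$.
Multiplying by a power of $\sm10l1$ as before, we may assume that $a$ is prime
to~$n$. The matrix $\gamma'=\sm{a}{a-1}{1-a}{2-a}$ is a unipotent element of
$\Gamma(l)$. By \eqref{eq:matrix} over $\Z/n^2\Z$, the matrices $\gamma$ and
$\gamma'$ differ by two unipotent factors in $\Gamma(l)$ and an element of
$\Gamma(n^2)$. Hence $u(\gamma)=u(\gamma')=0$.

\emph{Step 3: conclusion.} We may now regard $u|_\Gamma$ as a cocycle on
$\SL_2(\F_l)$. The diagonal subgroup has order prime to~$l$, so after
subtracting a coboundary $u$ vanishes on it. For $\alpha=\sm a00{a^{-1}}$ with
$a\in\F_l^\times$, we then have
$u(T^{a^2})=u(\alpha T\alpha^{-1})=\alpha\,u(T)$. Evaluating at $(0,1)$ gives
$a^2\partial x=a^{2-k}\partial x$. Since $l-1\nmid k$, it follows that
$\partial x=0$. So $x$ restricts to zero on the Sylow $l$-subgroup
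$\langle T\rangle$ of $\SL_2(\F_l)$, and therefore $x=0$.
\end{proof}

\section{Prime levels of \texorpdfstring{$\rep$}{the representation}}
\label{s:levels}

We establish the two implications of Theorem~\ref{signed} in turn, and then
deduce Theorem~\ref{main}.

\subsection{Necessary conditions}
The next lemma takes the place of the local study of $\rho_f$ at~$N$. It is a
variant of a lemma of Atkin and Lehner, in the mod~$l$ form used by Mazur
\cite[II, Lem.~5.9]{Maz77} and Ohta \cite{Oh14}.

\begin{lemma}\label{lem:rigid}
Let $g=\sum a_nq^n\in\Mk(\Gamma_0(N))$ have coefficients in~$\OO$. If
$Wg=\eps g$ and $a_n\equiv0$ for all $n$ prime to $Nl$, then $g\equiv0$.
\end{lemma}

\begin{proof}
The relation $Wg=\eps g$ gives
\[
g|_kS=\eps N^{-k/2}\sum a_nq^{n/N},\qquad
g|_kST-g|_kS=\eps N^{-k/2}\sum(\zeta^n-1)a_nq^{n/N}.
\]
We have $(\zeta^n-1)a_n\equiv0$ whenever $l\nmid n$, so $g|_kST\equiv g|_kS$
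by~(B). By (A), the reduction of $g$ is then fixed by $STS^{-1}$ as well as
by~$T$. These two matrices generate~$\Gamma$, so $g|_kS\equiv g$. If there were
a least $n\ge1$ with $a_n\not\equiv0$, the monomial $q^{n/N}$ would occur in
the reduction of $g|_kS$ but not in that of~$g$. Hence $a_n\equiv0$ for all
$n\ge1$, and $g\equiv0$ by~(B).
\end{proof}

Let $f$ be a newform of sign $\eps$ satisfying~\eqref{eq:cong}, and put
\[
E=E_k+\eps WE_k=E_k(z)+\eps N^{k/2}E_k(Nz).
\]
The Hecke relations give $a_n(f)\equiv\sigma_{k-1}(n)=a_n(E)$ for $n$ prime to
$Nl$. By Lemma~\ref{lem:rigid}, we get $f\equiv E$. On the other hand, using
\eqref{eq:AL},
\begin{align*}
a_N(E-f)&=1+N^{k-1}+\eps N^{k/2}+\eps N^{k/2-1}
=(1+\eps N^{k/2})(1+\eps N^{k/2-1}),\\
a_0(E-f)&=-(1+\eps N^{k/2})\frac{B_k}{2k}.
\end{align*}
This proves \eqref{eq:cond}.

\subsection{The converse statement}
We start from the cohomological form of Ramanujan's classical congruence in
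level~$1$.

\begin{lemma}\label{lem:class}
There is a non-zero class $x\in H^1(\Gamma,V)$ with $T_px=(1+p^{k-1})x$ for
all primes $p\neq l$. If $B_k/k\equiv0\pmod l$, it can be chosen with
$\partial x=0$.
\end{lemma}

\begin{proof}
By (C) and (D), the lattice $H^1(\Gamma,V(\OO))$ contains a primitive
eigenvector with the eigenvalues of~$E_k$. Take for $x$ its reduction.

Suppose that $B_k/k\equiv0$. A suitable monomial in $240E_4$ and $-504E_6$ is
a form $g\in\Mk(\Gamma)$ with integral coefficients and constant term~$1$. Then
$E_k+\frac{B_k}{2k}g$ is a cusp form congruent to~$E_k$. By the Deligne--Serre
lemma, some eigenform in $\Sk(\Gamma)$ has the eigenvalues of $E_k$
modulo~$\lambda$. Using this form in place of~$E_k$, and $H^1_P$ in place
of~$H^1$, we obtain a parabolic class~$x$.
\end{proof}

Assume \eqref{eq:cond}. Choose $x$ as in Lemma~\ref{lem:class}, with
$\partial x=0$ if $B_k/k\equiv0$, and put $y=\iota x$. Then $Wy=\eps y$ and
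$T_py=(1+p^{k-1})y$ for $p\nmid Nl$, and $y\neq0$ by
Proposition~\ref{prop:ihara}. From \eqref{eq:formulas} and \eqref{eq:cond} we
obtain
\begin{align*}
\partial y&=(1+\eps N^{k/2})\,\partial x=0,\\
\cores y&=\bigl(N+1+\eps N^{1-k/2}(1+N^{k-1})\bigr)x\\
&=\eps N^{1-k/2}(1+\eps N^{k/2})(1+\eps N^{k/2-1})\,x=0.
\end{align*}
The first equality shows that $y$ is parabolic. The second shows that it is
orthogonal to the old classes, for by (E)
\begin{equation}\label{eq:orth}
\langle y,\iota x'\rangle=2\langle\cores y,x'\rangle=0
\qquad\text{for all }x'\in H^1_P(\Gamma,V).
\end{equation}

Denote the $\eps$-eigenspace of $W$ by a superscript, and consider the Hecke
module
\[
L=H^1_P(\Gamma_0(N),V(\OO))^\eps\big/\,\iota H^1_P(\Gamma,V(\OO)).
\]
By (D) and Proposition~\ref{prop:ihara}, the map $\iota$ is injective
modulo~$\lambda$, so $L$ is free over~$\OO$. By~(C), the space $L\otimes\C$
consists of two copies of the span of the newforms of sign~$\eps$.

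The two eigenspaces of $W$ are orthogonal, so the linear form
$\langle y,\cdot\,\rangle$ is non-zero on $H^1_P(\Gamma_0(N),V)^\eps$. By
\eqref{eq:orth}, it factors through $L\otimes\F$. It is thus a non-zero vector
of $\mathrm{Hom}(L,\OO)\otimes\F$ on which $T_p$ acts by $1+p^{k-1}$ for all
$p\nmid Nl$. The Deligne--Serre lemma, applied to $\mathrm{Hom}(L,\OO)$, now
gives a newform of sign~$\eps$ satisfying~\eqref{eq:cong}. The proof of
Theorem~\ref{signed} is complete.

\subsection{The level \texorpdfstring{$l$}{l} and the end of the proof}
\label{ss:level_l}
When $N=l$, neither condition of Theorem~\ref{main} holds, so we have to check
the following.

\begin{prop}\label{prop:level_l}
No newform in $\Sk(\Gamma_0(l))$ satisfies \eqref{eq:cong}.
\end{prop}

\begin{proof}
We denote reduction modulo $\lambda$ by a tilde. The filtration $w(\varphi)$
of a non-zero mod~$l$ form $\varphi$ of level~$1$ is the least weight in which
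it occurs. All such weights are congruent modulo $l-1$, and
$w(\varphi^i)=i\,w(\varphi)$ \cite[\S2.2, Lem.~1]{Se73}. In particular
$w(\widetilde E_k)=k$.

Suppose that $f$ is such a newform. By \eqref{eq:AL} we have $a_l(f)\equiv0$,
so
\[
\widetilde f=\sum_{l\nmid n}\sigma_{k-1}(n)q^n
=\widetilde E_k-\widetilde E_k^{\,l}
\]
is a mod~$l$ form of level~$1$ and filtration~$kl$. The function
$f(z)\prod_{j=0}^{l-1}f\bigl(\frac{z+j}{l}\bigr)$ is a constant multiple of
the norm $f\prod_j f|_kST^j$, so it has level~$1$ and weight $k(l+1)$. As
$e^{2\pi i/l}\equiv1$, its reduction is
$\widetilde f(q)\widetilde f(q^{1/l})^l=\widetilde f^{\,2}$. Hence
$2kl\le k(l+1)$, which is absurd.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.} By
Proposition~\ref{prop:level_l}, we may assume that $N\ne l$. Condition
\eqref{eq:cond} says that either $N^{k/2}\equiv-\eps$, or
$N^{k/2-1}\equiv-\eps$ and $B_k/k\equiv0$ modulo~$l$. This holds for some sign
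$\eps$ exactly when one of the two conditions of Theorem~\ref{main} does, and
Theorem~\ref{signed} applies.\qed

\end{document}
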